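\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\area}{area}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Linearizability and Attracting Fixed Points]{Linearizability of
  Polynomials and Attracting Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Geyer showed that Siegel disks of Julia-saturated polynomials have
  Brjuno rotation numbers, a special case of a conjecture of Douady
  which was settled in 2026. We give a short proof that works for
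  every polynomial of degree at least 2. If the Brjuno sum diverged,
  an explicit Hermite interpolation would turn some iterate into a map
  with more attracting fixed points than critical values,
  contradicting Fatou's theorem. The proof uses only classical
  function theory in the disk, and it does not assume Yoccoz's theorem
  on quadratic polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statement of Results}
An analytic germ $f(z) = \lambda z + O(z^2)$ is \emph{linearizable} if
an analytic change of coordinate near $0$ turns it into
$z \mapsto \lambda z$. We consider multipliers
$\lambda = e^{2\pi i \alpha}$ whose \emph{rotation number} $\alpha$ is
irrational. It has been known since the work of Cremer and Siegel that
linearizability then depends on how well $\alpha$ is approximated by
its continued fraction convergents $p_n/q_n$. One calls $\alpha$ a
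\emph{Brjuno number} if
\[
  \sum_{n} \frac{\log q_{n+1}}{q_n} < \infty .
\]
R\"ussmann \cite{Rus67} and Brjuno \cite{Brj71} showed that this
condition is sufficient for linearizability, and Yoccoz \cite{Yoc95}
showed that it is necessary for $\lambda z + z^2$.

A periodic point of a polynomial at which the first return map is
conjugate to an irrational rotation is the center of a \emph{Siegel
  disk}. Following \cite{Gey19}, we call the disk \emph{exotic} if the
rotation number fails the Brjuno condition. Douady \cite{Dou87}
conjectured that this never happens in degree at least 2, even for
rational functions. Partial results were obtained by P\'erez-Marco
\cite{PM93}, by Buff and Ch\'eritat \cite{BC11}, and by Geyer
\cite{Gey19}, among others. In 2026 the polynomial case was proved by
Dudko, Luo, and Zhang \cite{DLZ26}, who combined multicritical
pseudo-Siegel bounds with a reduction due to Buff, Ch\'eritat, and
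Roesch \cite{BCR26}. Proofs for all rational functions were then given
by Geyer \cite{Gey26} and by Okuyama \cite{Oku26}.

Our purpose is to give an elementary proof of the polynomial case.

\begin{theorem}
  \label{thm:main}
  Every Siegel disk, of any period, of a polynomial of degree at least
  $2$ has a Brjuno rotation number.
\end{theorem}

This contains the main theorem of \cite{Gey19}. To state it, identify
two critical points when their forward orbits meet, and count the
classes which lie in the Julia set and have infinite orbits. The
polynomial is \emph{Julia-saturated} if there are exactly as many such
classes as irrationally indifferent cycles.

\begin{corollary}[Geyer]
  \label{cor:saturated}
  No Siegel disk of a Julia-saturated polynomial is exotic.
\end{corollary}

The original proof reduces this statement to Yoccoz's theorem by way of
the Straightening Theorem, $J$-stability, Kiwi's results on critical
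orbits, and a quasiconformal surgery of McMullen. We need none of
these, and the saturation hypothesis plays no role.

The arguments closest to ours are those of \cite{Gey26}, Part I, and of
\cite{Oku26}, and the outline that we use appears in both. One takes a
decreasing sequence of domains around the Siegel disk, and bounds each
term of the Brjuno sum by a loss of radius along this sequence plus a
summable error. This takes two estimates. The first says that
$f^{q_n}$ is close to the identity on most of a late domain. The second
says that it cannot be so close on most of an early domain, because it
has only $O(q_n)$ critical values. Geyer obtains the first from bounds
on the Taylor coefficients of the linearizing map, and the second from
a Dirichlet energy estimate for inverse branches. (Part II of his paper
has another proof, by quadratic differentials.) Okuyama obtains the
first from Green functions and a local bootstrapping argument, and the
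second from integral estimates combined with Fatou's theorem for the
translates $f^{q_n} - w$.

We replace the proofs of both estimates. The first becomes the
pigeonhole principle and the Schwarz lemma. For the second we write
down a single perturbation of $f^{q_n}$ with too many attracting fixed
points. The model for this is the argument of Douady and Hubbard
\cite{Dou83,DH85} which counts the non-repelling cycles of a polynomial
by making all of them attracting for a nearby polynomial-like map. The
new point is that the same can be done at points which are only
\emph{almost} fixed, at a cost controlled by the loss of conformal
radius. No Green functions, energy estimates, or quadratic
differentials are needed, and the positions of the critical values
never enter.

Section~\ref{sec:background} collects the classical facts that we use
and defines the domains. The two estimates are
Proposition~\ref{prop:upper} in Section~\ref{sec:identity} and
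Proposition~\ref{prop:lower} in Section~\ref{sec:interpolation}. In
Section~\ref{sec:sum} we compare them and sum over $n$.

\section{Background and Notation}
\label{sec:background}
We write $D(z,r)$ for the open disk with center $z$ and radius $r$, and
put $\D_r = D(0,r)$ and $\D = \D_1$. The $n$-th iterate of $f$ is
$f^n$.

The convergents of an irrational number $\alpha$ satisfy
$|q_n \alpha - p_n| < 1/q_{n+1}$, $q_{n+1} \ge q_n$, and
$q_{n+2} \ge 2q_n$. With $\lambda = e^{2\pi i\alpha}$ this gives
\begin{equation}
  \label{eq:convergents}
  |\lambda^{q_n} - 1| \le \frac{2\pi}{q_{n+1}}
  \qquad \text{and} \qquad
  \sum_n q_n^{-1/2} < \infty .
\end{equation}

A bounded simply connected domain $U \ni 0$ has a unique Riemann map
$h : \D \to U$ of the form $h(w) = \sum_{n \ge 1} c_n w^n$ with
$c_1 > 0$. The \emph{conformal radius} $\rad U = c_1$ increases with
$U$. The formula $\area U = \pi \sum n |c_n|^2$ and Koebe's distortion
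theorem give
\begin{equation}
  \label{eq:classical}
  \area U \ge \pi (\rad U)^2
  \qquad \text{and} \qquad
  |h'(w)| \ge \frac{1-|w|}{8} \, \rad U .
\end{equation}

The one fact that we need from dynamics is Fatou's theorem on
attracting fixed points. We include its standard proof. Here a fixed
point $z_0$ of $g$ is \emph{attracting} if $|g'(z_0)| < 1$.

\begin{proposition}[Fatou]
  \label{prop:fatou}
  Let $W \subset \D$ be a domain and let $g : W \to \D$ be a proper
  analytic map. Then $g$ has at most as many attracting fixed points
  as critical values.
\end{proposition}
\begin{proof}
  It suffices to show that each attracting fixed point $z_0$ is the
  limit of the orbit of a critical value. Let $B$ be a disk about
  $z_0$ in which all orbits converge to $z_0$. If no orbit of a
  critical value meets $B$, then each of the proper maps
  $g^n : g^{-n}(\D) \to \D$ is a covering over $B$, and so has an
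  inverse branch $B \to \D$ fixing $z_0$. The derivatives
  $g'(z_0)^{-n}$ of these branches at $z_0$ are unbounded, contrary to
  Cauchy's estimate.
\end{proof}

For the rest of the paper, $f(z) = \lambda z + O(z^2)$ is a polynomial
of degree $d \ge 2$ which is linearizable at $0$, where
$\lambda = e^{2\pi i \alpha}$ with $\alpha$ irrational. Replacing $f$
by $f(Rz)/R$ for a large $R$, we assume that
\begin{equation}
  \label{eq:normalization}
  f^{-1}(\D) \subset \D_{1/2}.
\end{equation}
We put $L = \sup_{\D} |f'| \ge 1$. The letter $C$ stands for positive
constants which depend only on $f$ and may change from line to line.

\begin{definition}
  For $N \ge 0$ let $U_N$ be the component of $f^{-N}(\D)$ containing
  $0$. It is simply connected by the maximum principle. We denote its
  Riemann map by $h_N$ and its conformal radius by $\rho_N$.
\end{definition}

The map $f^N : U_N \to \D$ is proper, and $f(U_{N+1}) \subset U_N$. By
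\eqref{eq:normalization} we also have $U_{N+1} \subset U_N$ and
$U_1 \subset \D_{1/2}$. Every $U_N$ contains a fixed small rotation
domain about $0$, so
\begin{equation}
  \label{eq:radii}
  1 = \rho_0 \ge \rho_1 \ge \rho_2 \ge \cdots
  \qquad \text{and} \qquad
  \rho := \lim_{N \to \infty} \rho_N > 0 .
\end{equation}
This is our only use of linearizability. Finally, we record that there
is some room between two of these domains (compare
\cite[\S3.4]{Oku26}).

\begin{proposition}
  \label{prop:room}
  If $0 \le k < q$ and $z \in U_q$, then
  $D(z, \frac12 L^{-k}) \subset U_k$.
\end{proposition}
\begin{proof}
  For $0 \le j \le k$ we have $f^j(z) \in U_{q-j} \subset \D_{1/2}$. If
  $|z' - z| < \frac12 L^{-k}$, induction on $j \le k$ gives
  $|f^j(z') - f^j(z)| < \frac12 L^{j-k}$ and hence $f^j(z') \in \D$.
  So the disk lies in $f^{-k}(\D)$, and its center lies in the
  component $U_k$.
\end{proof}

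\section{Iterates Close to the Identity}
\label{sec:identity}
Both $f^q$ and the identity map $U_N$ into $U_{N-q}$. If the two
domains have almost the same conformal radius, then both maps are
almost extremal in the Schwarz lemma. If in addition $\lambda^q$ is
close to $1$, they must almost agree. A related observation is used in
\cite{Gey26} to prove the sufficiency of the Brjuno condition.

\begin{definition}
  Let $\delta > 0$. An analytic map $F$ is \emph{$\delta$-close to the
    identity} on a set $E$ if $|F(z) - z| \le \delta$ and
  $|F'(z) - 1| \le \delta$ for all $z \in E$.
\end{definition}

We use the Schwarz lemma in the following form. If
$\sigma : \D \to \D$ is analytic and $\sigma(0) = 0$, then
\begin{equation}
  \label{eq:schwarz}
  |\sigma(w) - w| \le \frac{2\,|\sigma'(0) - 1|}{1 - |w|} .
\end{equation}
Indeed, $u(w) = 1 - \sigma(w)/w$ is either constant or has positive
real part. In the second case $(u - u(0))/(u + \overline{u(0)})$ maps
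$\D$ into itself and fixes $0$. So in both cases
$|u(w)| - |u(0)| \le |w| \, (|u(w)| + |u(0)|)$, which implies
\eqref{eq:schwarz}.

\begin{proposition}
  \label{prop:upper}
  Let $q = q_n \ge 2$ and $Q = q_{n+1}$. There is a simply connected
  domain $E$ with $0 \in E \subset U_q$ and
  $\rad E \ge (1 - 1/q) \rho_Q$ on which $f^q$ is $(Cq^5/Q)$-close to
  the identity.
\end{proposition}
\begin{proof}
  Let $N$ range over the multiples of $q$ in $[q,Q]$. There are at
  least $Q/(2q)$ of them, and the differences $\rho_{N-q} - \rho_N$ add
  up to at most $1$. So we can fix such an $N$ with
  $\rho_{N-q} - \rho_N \le 2q/Q$. The maps
  \[
    \sigma = h_{N-q}^{-1} \circ h_N
    \qquad \text{and} \qquad
    \tau = h_{N-q}^{-1} \circ f^q \circ h_N
  \]
  send $\D$ into itself and fix $0$. Their derivatives at $0$ are
  $\rho_N/\rho_{N-q}$ and $\lambda^q \rho_N / \rho_{N-q}$, and these
  are within $Cq/Q$ of $1$ by \eqref{eq:radii} and
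  \eqref{eq:convergents}.

  By \eqref{eq:schwarz} we have $|\tau - \sigma| \le Cq^2/Q$ on the
  disk $B = \D_{1 - 1/(2q)}$. Both maps send $B$ into itself, and
  $|h_{N-q}'| \le 2q$ on $B$ by Cauchy's estimate. Hence the function
  \[
    v = f^q \circ h_N - h_N = h_{N-q} \circ \tau - h_{N-q} \circ \sigma
  \]
  satisfies $|v| \le Cq^3/Q$ on $B$. On the smaller disk $\D_{1-1/q}$
  we get $|v'| \le Cq^4/Q$ from Cauchy's estimate and
  $|h_N'| \ge \rho/(8q)$ from \eqref{eq:classical}, so
  \[
    |(f^q)' \circ h_N - 1| = |v'|/|h_N'| \le Cq^5/Q .
  \]
  Since $q \le N \le Q$, the domain $E = h_N(\D_{1-1/q})$ has all the
  required properties.
\end{proof}

\section{Interpolation and Attracting Fixed Points}
\label{sec:interpolation}
The critical values of $f^q$ are among the points $f^j(c)$ with
$f'(c) = 0$ and $1 \le j \le q$, so there are at most $(d-1)q$ of them.
Precomposition with a conformal map creates no new critical values. If
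$f^q$ is very close to the identity on a large domain, we will choose
this conformal map so that the composition has $dq$ attracting fixed
points. The first step is to find good interpolation nodes.

\begin{proposition}
  \label{prop:nodes}
  Let $E \subset U$ be bounded simply connected domains containing
  $0$, with $\rad E \ge (1-t) \rad U$ and $0 < t \le 1/8$. For every
  $m \ge 1$ there are distinct points $z_1, \ldots, z_m \in E$ and
  analytic functions $\ell_1, \ldots, \ell_m$ on $U$ such that
  \[
    \ell_j(z_j) = 1, \qquad
    \ell_j(z_i) = 0 \ \text{ for } i \ne j, \qquad
    |\ell_j| \le e^{8mt} \ \text{ on } U .
  \]
\end{proposition}
\begin{proof}
  Using the Riemann map of $U$, we may assume that $U = \D$. By
  \eqref{eq:classical} the area of $\D \setminus E$ is less than
  $2\pi t$. The annulus $A = \{ 1 - 4t < |z|^2 < 1 \}$ has area
  $4\pi t$, so $E$ covers more than half of it. For $z \in A$, count
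  the $2m$-th roots of unity $\omega$ with $\omega z \in E$. The mean
  of this count over $A$ exceeds $m$. Hence there are distinct points
  $z_1, \ldots, z_m \in E \cap A$ whose ratios are $2m$-th roots of
  unity. The polynomials
  \[
    \ell_j(z) = \frac{1}{2m} \sum_{s=0}^{2m-1}
    \left( \frac{z}{z_j} \right)^{s}
  \]
  take the required values, and on $\D$ they are bounded by
  $|z_j|^{-2m} \le (1-4t)^{-m} \le e^{8mt}$.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}
  \label{prop:lower}
  Let $0 \le k < q$ and $0 < t \le 1/8$, and let $E$ be a simply
  connected domain with $0 \in E \subset U_q$ and
  $\rad E \ge (1-t)\rho_k$. If $f^q$ is $\delta$-close to the identity
  on $E$, then
  \begin{equation}
    \label{eq:lower}
    \delta \ge \frac{e^{-24 dqt}}{72 \, dq \, L^{2k}} .
  \end{equation}
\end{proposition}
\begin{proof}
  Put $m = dq$, $\Lambda = e^{8mt}$, and $\eta = \frac12 L^{-k}$. Take
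  $z_j$ and $\ell_j$ from Proposition~\ref{prop:nodes} with $U = U_k$,
  and define on $U_k$ the Hermite interpolant
  \[
    X(z) = \sum_{j=1}^m \ell_j(z)^2 \bigl( a_j + b_j (z - z_j) \bigr),
  \]
  where $a_j = f^q(z_j) - z_j$ and $b_j = 2\delta - 2a_j \ell_j'(z_j)$.
  All terms but the $j$-th vanish to second order at $z_j$, so the map
  $\phi(z) = z + X(z)$ satisfies
  \begin{equation}
    \label{eq:hermite}
    \phi(z_j) = f^q(z_j)
    \qquad \text{and} \qquad
    \phi'(z_j) = 1 + 2\delta > |(f^q)'(z_j)| .
  \end{equation}
  Proposition~\ref{prop:room} and Cauchy's estimate give
  $|\ell_j'(z_j)| \le \Lambda/\eta$. Since $|a_j| \le \delta$ and
  $\Lambda/\eta \ge 1$, we get $|b_j| \le 4\delta\Lambda/\eta$. As
  $|z - z_j| \le 2$, it follows that
  \[
    |X| \le M := 9 m \delta \Lambda^3/\eta \qquad \text{on } U_k .
  \]

  Suppose that \eqref{eq:lower} fails. This says exactly that
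  $2M < \eta$. Then $\phi$ maps $U_q \subset \D_{1/2}$ into $\D$, and
  we claim that it is injective on $U_q$. If $z, z' \in U_q$ have the
  same image, then $|z' - z| = |X(z') - X(z)| \le 2M < \eta$. The
  Schwarz lemma for $X - X(z)$ on the disk $D(z,\eta) \subset U_k$ now
  gives
  \[
    |z' - z| = |X(z') - X(z)| \le \frac{2M}{\eta} \, |z' - z| ,
  \]
  so $z' = z$.

  Therefore $g = f^q \circ (\phi|_{U_q})^{-1}$ is a proper analytic map
  from $\phi(U_q) \subset \D$ to $\D$ with at most $(d-1)q$ critical
  values. By \eqref{eq:hermite}, the $dq$ distinct points $\phi(z_j)$
  are attracting fixed points of $g$. This contradicts
  Proposition~\ref{prop:fatou}.
\end{proof}

\section{The Brjuno Sum}
\label{sec:sum}
It remains to compare the two estimates. We take $k$ of size
$\sqrt{q}$, which is small enough for the factor $L^{2k}$ to be
harmless and large enough for the losses of radius to telescope.

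\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Passing to the first return map and conjugating by an affine map, we
  reduce to a polynomial $f$ as in Section~\ref{sec:background}, with
  the same rotation number $\alpha$. Put
  \[
    k_n = \lfloor \sqrt{q_n} \rfloor, \qquad
    \eps_n = \rho_{k_n} - \rho_{q_{n+1}}, \qquad
    t_n = \frac{1}{q_n} + \frac{\eps_n}{\rho} .
  \]
  By \eqref{eq:radii} we have $\eps_n \ge 0$ and $\eps_n \to 0$. So for
  all large $n$ we have $k_n < q_n$ and $0 < t_n \le 1/8$, and the
  domain $E$ of Proposition~\ref{prop:upper} satisfies
  \[
    \rad E \ge (1 - 1/q_n)(\rho_{k_n} - \eps_n)
    \ge (1 - t_n) \rho_{k_n} .
  \]
  Proposition~\ref{prop:lower} with $\delta = Cq_n^5/q_{n+1}$ gives
  $q_{n+1} \le C q_n^6 L^{2k_n} e^{24 d q_n t_n}$. Taking logarithms,
  we obtain
  \begin{equation}
    \label{eq:term}
    \frac{\log q_{n+1}}{q_n} \le C \bigl( q_n^{-1/2} + \eps_n \bigr)
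    \qquad \text{for all large } n .
  \end{equation}

  The terms of the Brjuno sum with $q_{n+1} < q_n^2$ are at most
  $2q_n^{-1/2}$, so their sum is finite by \eqref{eq:convergents}. Let
  $n(1) < n(2) < \cdots$ be the other indices, which we may assume to
  be infinite in number. Then
  \[
    q_{n(i+2)} \ge q_{n(i+1)+1} \ge q_{n(i+1)}^2 \ge q_{n(i)+1}^2 ,
  \]
  so $k_{n(i+2)} \ge q_{n(i)+1}$. Consequently
  \[
    \sum_i \eps_{n(i)}
    \le \sum_i \bigl( \rho_{k_{n(i)}} - \rho_{k_{n(i+2)}} \bigr) \le 2 .
  \]
  By \eqref{eq:term} and \eqref{eq:convergents}, the terms with these
  indices also have a finite sum. Thus $\alpha$ is a Brjuno number.
\end{proof}

Corollary~\ref{cor:saturated} is a special case, since Julia-saturated
polynomials have degree at least $2$ by definition. So is the absence
of exotic Siegel disks in the families $z^d + c$ and
$z + cz^{d-1} + z^d$, $d \ge 2$, treated in \cite{Gey19}.

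\begin{remark}
  The argument relies on the disk in \eqref{eq:normalization}, which
  compactly contains its own preimage. A general rational function has
  no such disk around its Siegel point, and for that case we refer to
  \cite{Gey26} and \cite{Oku26}.
\end{remark}

\begin{thebibliography}{BCR26}

\bibitem[Brj71]{Brj71}
A.~D. Brjuno, \emph{Analytic form of differential equations. I}, Trudy
Moskov. Mat. Ob\v{s}\v{c}. \textbf{25} (1971), 119--262.

\bibitem[BC11]{BC11}
X.~Buff and A.~Ch\'eritat, \emph{A new proof of a conjecture of
  Yoccoz}, Ann. Inst. Fourier \textbf{61} (2011), 319--350.

\bibitem[BCR26]{BCR26}
X.~Buff, A.~Ch\'eritat, and P.~Roesch, \emph{Biggest bounded type
  Siegel disks of monic polynomials include those that stick to all
  critical points}, preprint (2026), arXiv:2606.24833.

\bibitem[Dou83]{Dou83}
A.~Douady, \emph{Syst\`emes dynamiques holomorphes}, S\'eminaire
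Bourbaki 1982/83, Ast\'erisque \textbf{105--106} (1983), 39--63.

\bibitem[Dou87]{Dou87}
A.~Douady, \emph{Disques de Siegel et anneaux de Herman}, S\'eminaire
Bourbaki 1986/87, Ast\'erisque \textbf{152--153} (1987), 151--172.

\bibitem[DH85]{DH85}
A.~Douady and J.~H. Hubbard, \emph{On the dynamics of polynomial-like
  mappings}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985),
287--343.

\bibitem[DLZ26]{DLZ26}
D.~Dudko, Y.~Luo, and R.~Zhang, \emph{Multicritical pseudo-Siegel
  bounds and the optimality of the Brjuno condition for all neutral
  polynomials}, preprint (2026), arXiv:2610.37468.

\bibitem[Gey19]{Gey19}
L.~Geyer, \emph{Linearizability of saturated polynomials}, Indiana
Univ. Math. J. \textbf{68} (2019), arXiv:1507.02666.

\bibitem[Gey26]{Gey26}
L.~Geyer, \emph{Brjuno optimality and small cycles for rational maps
  and meromorphic functions of finite type}, preprint (2026),
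arXiv:2612.29380.

\bibitem[Oku26]{Oku26}
Y.~Okuyama, \emph{The Brjuno terms for Siegel disks and Herman rings of
  rational functions}, preprint (2026), arXiv:2612.43911.

\bibitem[PM93]{PM93}
R.~P\'erez-Marco, \emph{Sur les dynamiques holomorphes non
  lin\'earisables et une conjecture de V.~I. Arnold}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{26} (1993), 565--644.

\bibitem[R\"us67]{Rus67}
H.~R\"ussmann, \emph{\"Uber die Iteration analytischer Funktionen},
J. Math. Mech. \textbf{17} (1967), 523--532.

\bibitem[Yoc95]{Yoc95}
J.-C. Yoccoz, \emph{Th\'eor\`eme de Siegel, nombres de Bruno et
  polyn\^omes quadratiques}, Ast\'erisque \textbf{231} (1995), 3--88.

\end{thebibliography}

\end{document}
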